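\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\frn{\mathfrak{n}^-}
\newcommand\CC{\mathbb{C}}
\newcommand\mr{\mathcal{R}}
\newcommand\ms{\mathcal{S}}
\newcommand\mo{\mathcal{O}}
\newcommand\ve{\varepsilon}
\newcommand\Res{\operatorname{Res}}
\newcommand\blocks{V^{\dagger}_{\vec{\lambda}}(\vec{z})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Conformal blocks and square integrable forms]{Conformal blocks and square integrable forms in genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67, 14H60; Secondary 32G34, 81T40}

\begin{abstract}
We give a short proof of the theorem of Belkale and Mukhopadhyay that identifies genus $0$ conformal blocks with a space of holomorphic top forms on a smooth projective variety. The proof is the same for all simple Lie algebras, and so removes the restriction to the classical types and $G_2$.
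\end{abstract}
\maketitle

\section{Introduction}

Let $\frg$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$, highest root $\theta$ and Weyl vector $\rho$. Scale the invariant form so that $(\theta,\theta)=2$; the dual Coxeter number is then $g^*=(\rho,\theta)+1$. Fix an integer $k\geq 0$, dominant integral weights $\lambda_1,\dots,\lambda_N$ with $(\lambda_j,\theta)\leq k$, and distinct points $z_1,\dots,z_N\in\CC$. These determine a space $\blocks$ of level $k$ conformal blocks on $\mathbb{P}^1$ \cite{TUY}.

This space vanishes unless $\mu=\sum_j\lambda_j$ lies in the root lattice, so we assume that $\mu=\sum_{a=1}^M\beta(a)$ with each $\beta(a)$ a simple root. To each $a\in[M]=\{1,\dots,M\}$ attach a variable $t_a$, and call $\beta(a)$ its color. With $\kappa=k+g^*$, the master function of Schechtman and Varchenko \cite{SV} is
$$\mr=\prod_{i<j}(z_i-z_j)^{-(\lambda_i,\lambda_j)/\kappa}\prod_{a,j}(t_a-z_j)^{(\lambda_j,\beta(a))/\kappa}\prod_{a<b}(t_a-t_b)^{-(\beta(a),\beta(b))/\kappa}.$$
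It is multivalued on the complement $X\subseteq\CC^M$ of the hyperplanes $t_a=z_j$ and $t_a=t_b$. Choose an integer $C>0$ such that the exponents of $\mr^{C\kappa}$ are integers and the numbers $C(\alpha_p,\alpha_p)$ are even. Let $q:Y\to X$ be the covering $y^{C\kappa}=\mr^{C\kappa}$.

The group $\Sigma$ of color preserving permutations of the variables acts on $Y$, and the $C\kappa$-th roots of unity $\zeta$ act by $y\mapsto\zeta y$. Let $\overline{Y}$ be a smooth projective compactification of $Y$ to which both actions extend. An element $g$ of the product group acts on forms by $(g^{-1})^*$. Put $\chi(\sigma,\zeta)=\zeta^{-1}\operatorname{sgn}(\sigma)$. Ramadas \cite{R}, for $\mathfrak{sl}_2$, and Belkale \cite{B}, in general, constructed an injection
\begin{equation}\label{inclusion}
\blocks\hookrightarrow H^{M,0}(\overline{Y},\CC)^{\chi}.
\end{equation}

\begin{theorem}\label{main}
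For every simple Lie algebra $\frg$, the map \eqref{inclusion} is an isomorphism.
\end{theorem}

For classical $\frg$ and $G_2$ this is the main theorem of Belkale and Mukhopadhyay \cite{BM}, who credit the case of $\mathfrak{sl}_2$ to Looijenga \cite{L1} and to unpublished work of Varchenko. The same restriction on $\frg$ appears in the later Hodge theoretic description of conformal blocks in \cite{BBM}, and we know of no earlier proof for $F_4$, $E_6$, $E_7$ or $E_8$.

The proof in \cite{BM} first shows that the forms in question come from logarithmic forms on $X$. This is done one root system at a time, using lower bounds for the degrees of partially symmetric polynomials \cite[\S\S10--15]{BM}. (It is noted there that a statement in \cite{L1} appears to give this step for all $\frg$, but that its proof could not be followed. We do not use it.) The proof below needs no case distinctions and no such bounds. It also does without the theory of logarithmic forms and the Schechtman--Varchenko isomorphism.

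We begin with a reduction. Let $W$ be the space of $\Sigma$-invariant regular functions $Q$ on $X$ with $\int_X|\mr Q|^2<\infty$. If $\omega\in H^{M,0}(\overline{Y},\CC)^{\chi}$, then $\omega/y$ descends to $X$, so that $\omega=y\,q^*(Q\,dt_1\wedge\dots\wedge dt_M)$ on $Y$. The function $Q$ is $\Sigma$-invariant, and it lies in $W$ because $\overline{Y}$ is compact. Thus
$$\dim\blocks\leq\dim H^{M,0}(\overline{Y},\CC)^{\chi}\leq\dim W.$$
As $\blocks$ is finite dimensional, \emph{it suffices to construct a linear injection $W\to\blocks$}. There are two steps.

\subsection{The first step}
Square integrability implies that taking residues at any point $c\in\CC$ obeys the Serre relations. This requires no knowledge of the orders of the poles, and it remains true after multiplying $Q$ by $\sum_a(t_a-c)^{-1}$. The extra factor turns the value at $c$ of an iterated residue along diagonals into the action of a Lie bracket. Such an iterated residue therefore vanishes unless its colors add up to a root, and this forces its poles to be simple.

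\subsection{The second step}
The iterated residues of $Q$ at $z_1,\dots,z_N$ define a functional $\Psi_Q$ on $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_N}$. Three applications of the residue theorem on $\mathbb{P}^1$ show that $\Psi_Q$ determines $Q$, that it is $\frg$-invariant, and that it is a conformal block.

\subsection{Relation to earlier methods}
Logarithmic degrees are used as in \cite{L1,B,BM}, and the estimates of Section~\ref{degrees} have counterparts in those papers. Theorem~\ref{poles} is modeled on the description of poles in \cite[\S9]{BM}, and Parts II and III of Section~\ref{second} adapt arguments of \cite[\S7]{BM}. The description of $U(\frn)$ and its current algebra analogue by residues of rational functions goes back to \cite{SV,SF}. Lemma~\ref{commutator} is the usual contour argument of conformal field theory; a version for logarithmic forms is in \cite[\S1]{L2}. What is new here is to let $\frn$ act on functions with poles of unknown order, and to bound those orders with an auxiliary point (Proposition~\ref{key}).

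\section{Conformal blocks and the extension theorem}

This section lists the results that we quote.

\subsection{Representation theory}
Let $\frn$ be the sum of the negative root spaces. Choose $0\neq f_{\alpha}\in\frg_{-\alpha}$ for each simple root $\alpha$, and write $\langle\lambda,\alpha^\vee\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$. The following presentations are due to Serre and Harish-Chandra \cite[\S\S18.2, 18.3, 21.4]{H}.
\begin{enumerate}
\item[(P1)] The Lie algebra $\frn$ has generators $f_\alpha$ and defining relations $(\operatorname{ad}f_\alpha)^{1-\langle\alpha',\alpha^\vee\rangle}f_{\alpha'}=0$, for distinct simple roots $\alpha,\alpha'$.
\item[(P2)] For $\lambda$ dominant integral, the irreducible representation $V_\lambda$ is the quotient of $U(\frn)$ by the left ideal generated by the elements $f_\alpha^{1+\langle\lambda,\alpha^\vee\rangle}$. The class of $1$ is a highest weight vector $|\lambda\rangle$.
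\end{enumerate}
Put $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_N}$ and $|\vec\lambda\rangle=|\lambda_1\rangle\otimes\dots\otimes|\lambda_N\rangle$. For $f\in\frg$, let $f^{(j)}$ denote its action on the $j$th factor of $V$.

\subsection{Conformal blocks}
We work with the following standard model.

\begin{proposition}[{\cite[Proposition 4.1]{Bea}, \cite{FSV}}]\label{model}
Let $0\neq f_\theta\in\frg_{-\theta}$ and $T=\sum_j z_jf_\theta^{(j)}$. Then $\blocks$ is isomorphic to the space of $\frg$-invariant functionals $\Psi\in V^*$ such that $\Psi\circ T^{k+1}=0$.
\end{proposition}

This is often stated with a vector in $\frg_\theta$, which is equivalent because such a vector is conjugate to $f_\theta$ under the adjoint group.

\subsection{The extension theorem}
A conformal block $\langle\Psi|$ has a correlation function $\Omega=\langle\Psi|f_{\beta(1)}(t_1)\cdots f_{\beta(M)}(t_M)|\vec\lambda\rangle$, which is a top form on $X$. The theorem of \cite{R,B} says that $y\,q^*\Omega$ extends holomorphically to $\overline{Y}$, and that it is nonzero if $\langle\Psi|$ is. It transforms by $\chi$ because the coefficient of $\Omega$ is $\Sigma$-invariant. This defines \eqref{inclusion}. We use nothing about this map beyond its injectivity.

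\section{Logarithmic degrees along strata}\label{degrees}

For $B\subseteq[M]$ put $\gamma_B=\sum_{b\in B}\beta(b)$. Let $\mo_B$ be the ring of rational functions of the $t_b$, $b\in B$, whose denominators are products of factors $t_a-t_b$ and $t_a-c$ with $c\in\CC$. A \emph{center} for a subset $A\subseteq B$ is a complex number, or $\infty$, or a variable $t_b$ with $b\in B\setminus A$. If $x$ is a center for $\{a\}$, then
$$\Res_{t_a=x}:\mo_B\to\mo_{B\setminus\{a\}}$$
sends $F$ to the residue of $F\,dt_a$ at $x$, the other variables being held fixed. The pole may have any order.

\begin{definition}
Let $F\in\mo_B$, and let $x$ be a center for $A\subseteq B$. For all $a\in A$ substitute $t_a=x+\ve u_a$, or $t_a=u_a/\ve$ if $x=\infty$, regarding $\ve$ and $x$ as parameters. If $F\neq0$, then
\begin{equation}\label{substitution}
F\prod_{a\in A}dt_a=\ve^{d}H\prod_{a\in A}du_a,
\end{equation}
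where the rational function $H$ has neither a zero nor a pole along $\ve=0$. The integer $d=d^{A,x}(F)$ is the \emph{logarithmic degree} of $F$. We set $d^{A,x}(0)=+\infty$.
\end{definition}

Thus $d^{\{a\},x}(F)-1$ is the order of vanishing of $F\,dt_a$ at $t_a=x$, and $d^{\emptyset,x}(F)>0$ means that $F=0$.

\begin{lemma}\label{monotone}
Let $F\in\mo_B$, and let $x$ be a center for $A\subseteq B$.
\begin{enumerate}
\item If $a\in A$, and $x'$ is either $x$ or a variable $t_{a'}$ with $a'\in A\setminus\{a\}$, then $d^{A\setminus\{a\},x}(\Res_{t_a=x'}F)\geq d^{A,x}(F)$.
\item If $x$ is $\infty$ or a variable, $b\in B\setminus A$ with $t_b\neq x$, and $c\in\CC$, then $d^{A,x}(\Res_{t_b=c}F)\geq d^{A,x}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the shape of the denominator of $F$, the function $H$ in \eqref{substitution} is holomorphic at each point where $\ve=0$, the $u_a$ are distinct and nonzero, and the remaining $t$'s are distinct and avoid a certain finite set. Give general values to all variables except $\ve$ and the residue variable. The residue in (1) is an integral over a circle in the $u_a$-plane, which is small if $x'\neq\infty$ and large if $x'=\infty$. The residue in (2) is an integral over a small circle about $c$ in the $t_b$-plane. In each case one circle serves for all small $\ve$, and the integral of $H$ over it is holomorphic at $\ve=0$.
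\end{proof}

Attach to the centers $x=z_j,\ t_b,\ \infty$ the weights $\lambda_x=\lambda_j,\ -\beta(b),\ -2\rho$ respectively, and put
$$e_x(\gamma)=(\lambda_x+\rho,\gamma)-\tfrac12(\gamma,\gamma).$$

\begin{lemma}\label{integrable}
Let $Q\in W$ and $\emptyset\neq A\subseteq[M]$, and let $x$ be a center for $A$ of one of these three kinds. Then
\begin{equation}\label{bound}
d^{A,x}(Q)>-e_x(\gamma_A)/\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_A$. Since $(\alpha,\alpha)=2(\rho,\alpha)$ for simple $\alpha$, the sum of $(\beta(a),\beta(a'))$ over the pairs $a<a'$ in $A$ is $n=\frac12(\gamma,\gamma)-(\rho,\gamma)$. After the substitution in \eqref{substitution}, the exponent of $\ve$ in $\mr^\kappa$ is $(\lambda_x,\gamma)-n$ if $x\neq\infty$, and $-(\mu,\gamma)+(\mu-\gamma,\gamma)+n$ if $x=\infty$. In both cases it equals $e_x(\gamma)$.

Set one $u_a$ equal to $1$, and use $\ve$, the other $u$'s and the remaining $t$'s as coordinates. Near a general point of $\ve=0$, the coefficient of $\mr Q\,dt_1\wedge\dots\wedge dt_M$ then has absolute value comparable to $|\ve|^{\delta-1}$, where $\delta=d^{A,x}(Q)+e_x(\gamma)/\kappa$. Square integrability forces $\delta>0$.
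\end{proof}

We need the following values of $e_x$.

\begin{lemma}\label{values}\leavevmode
\begin{enumerate}
\item If $\alpha$ is simple and $m=1+\langle\lambda_x,\alpha^\vee\rangle$, then $e_x(m\alpha)=0$.
\item If $\gamma$ is a positive root and $x\neq\infty$, then $e_x(\gamma)<\kappa$.
\item $e_\infty(\gamma_A)<0$ for $A\neq\emptyset$, and $e_\infty((k+1)\theta)=-(k+1)\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $e_x(m\alpha)=\frac m2(\alpha,\alpha)(\langle\lambda_x,\alpha^\vee\rangle+1-m)$. For (2), recall that $(\xi,\gamma)\leq(\xi,\theta)$ for dominant $\xi$. Hence $e_{z_j}(\gamma)<(\lambda_j+\rho,\theta)<\kappa$, and, with $\alpha=\beta(b)$,
$$e_{t_b}(\gamma)=(\rho,\gamma)+\tfrac12(\alpha,\alpha)-\tfrac12(\gamma+\alpha,\gamma+\alpha)<(g^*-1)+1\leq\kappa.$$
Part (3) follows from $e_\infty(\gamma)=-(\rho,\gamma)-\frac12(\gamma,\gamma)$.
\end{proof}

\section{From residues to representation theory}

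\subsection{Commutators of residues}
Let $I=(a_1,\dots,a_m)$, $m\geq1$, be a sequence of distinct elements of $B$; we also write $I$ for the underlying set. We always denote the first variable $t_{a_1}$ by $s$. For $F\in\mo_B$ put
$$\Res_IF=\Res_{t_{a_m}=s}\cdots\Res_{t_{a_2}=s}F,$$
a function of $s$ and the $t_b$ with $b\in B\setminus I$. The corresponding element of $\frn$ is
$$f_I=(\operatorname{ad}f_{\beta(a_m)})\cdots(\operatorname{ad}f_{\beta(a_2)})f_{\beta(a_1)},$$
which has weight $-\gamma_I$. For $c\in\CC$ and $n\geq0$ define
$$L^n_{I,c}F=\Res_{s=c}\bigl((s-c)^n\Res_IF\bigr).$$

\begin{lemma}\label{commutator}
For $b\in B\setminus I$ and $c,c'\in\CC$,
$$\Res_{t_b=c'}L^n_{I,c}-L^n_{I,c}\Res_{t_b=c'}=\delta_{c,c'}\,L^n_{(I,b),c}.$$
\end{lemma}

\begin{proof}
For general $s$, small circles about $s$ are far from a small circle about $c'$. So $\Res_{t_b=c'}$ commutes with the operator $F\mapsto G=(s-c)^n\Res_IF$, and it remains to see that
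$$\Res_{t_b=c'}\Res_{s=c}G-\Res_{s=c}\Res_{t_b=c'}G=\delta_{c,c'}\Res_{s=c}\Res_{t_b=s}G.$$
For $c\neq c'$ this is Fubini's theorem. For $c=c'$, let $s$ run over a small circle about $c$. The first term integrates $t_b$ over a larger concentric circle, and the second over a smaller one. The only possible pole between the two is $t_b=s$.
\end{proof}

\subsection{An action of $\frn$ at every point}
Let $\ms_B\subseteq\mo_B$ be the space of functions that are symmetric in the variables of each color and satisfy \eqref{bound} whenever $\emptyset\neq A\subseteq B$ and the center $x$ is a variable. By symmetry, $\ms_B$ depends only on $\nu=\gamma_B$, up to renaming variables. We denote it by $\ms_\nu$ and put $\ms=\bigoplus_\nu\ms_\nu$. Then $\ms_0=\CC$, and $W\subseteq\ms_\mu$ by Lemma~\ref{integrable}.

For $c\in\CC$ and $\alpha$ simple, define an operator $f_\alpha^{[c]}$ on $\ms$ as follows. On $\ms_\nu$ it is $\Res_{t_a=c}$ for any variable $t_a$ of color $\alpha$, and it is zero if there is no such variable. It maps $\ms_\nu$ to $\ms_{\nu-\alpha}$ by Lemma~\ref{monotone}(2).

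\begin{proposition}\label{action}
For each $c\in\CC$, the operators $f_\alpha^{[c]}$ extend to a representation $f\mapsto f^{[c]}$ of $\frn$ on $\ms$. The representations at distinct points commute. For $F\in\ms_B$ and a sequence $I$ in $B$,
\begin{equation}\label{bracket}
f_I^{[c]}F=\Res_{s=c}\Res_IF.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{commutator} with $n=0$, operators at distinct points commute. By the same lemma and induction on the length of $I$, the iterated commutator of the $f_\alpha^{[c]}$ prescribed by $I$ is the right side of \eqref{bracket}.

It remains to check that the relations (P1) hold on $F\in\ms_B$. Put $m=1-\langle\alpha',\alpha^\vee\rangle$. Unless $B$ contains an element $b$ of color $\alpha'$ and a set $A$ of $m$ elements of color $\alpha$, every term of the relation kills $F$. If it does, then $d^{A,t_b}(F)>0$ by \eqref{bound} and Lemma~\ref{values}(1). So Lemma~\ref{monotone}(1) gives $\Res_IF=0$ for the sequence $I$ consisting of $b$ followed by $A$, which is the required relation.
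\end{proof}

\subsection{Tensor products}

\begin{proposition}\label{tensor}
For $Q\in W$ there is a unique linear map $V\to\ms$, $v\mapsto Q_v$, such that
$$Q_{|\vec\lambda\rangle}=Q\qquad\text{and}\qquad Q_{f^{(j)}v}=f^{[z_j]}Q_v\quad(f\in\frn,\ 1\leq j\leq N).$$
If $v$ has weight $\nu$, then $Q_v$ lies in $\ms_\nu$, has poles only along the hyperplanes $t_a=t_b$ and $t_a=z_j$, and satisfies \eqref{bound} for $x=\infty$.
\end{proposition}

\begin{proof}
Proposition~\ref{action} gives $N$ commuting actions of $\frn$. By (P2), the map exists provided that $(f_\alpha^{[z_j]})^mQ=0$ for $m=1+\langle\lambda_j,\alpha^\vee\rangle$. This is clear if fewer than $m$ variables have color $\alpha$. Otherwise let $A$ index $m$ of them. Then $d^{A,z_j}(Q)>0$ by Lemmas~\ref{integrable} and \ref{values}(1), and Lemma~\ref{monotone}(1) gives the vanishing.

Each $Q_v$ is a linear combination of iterated residues of $Q$ at the points $z_j$. The remaining assertions follow from this and Lemma~\ref{monotone}(2).
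\end{proof}

Define $\Psi_Q\in V^*$ by letting $\Psi_Q(v)$ be the component of $Q_v$ in $\ms_0=\CC$. It is linear in $Q$ and vanishes on vectors of nonzero weight.

\section{The main theorems}

The two steps of the introduction are the following statements.

\begin{theorem}\label{poles}
Let $Q\in W$, let $v\in V$ be a weight vector, so that $Q_v\in\ms_B$ for some $B$, and let $I$ be a sequence in $B$.
\begin{enumerate}
\item If $\gamma_I$ is not a root, then $\Res_IQ_v=0$.
\item The one-form $(\Res_IQ_v)\,ds$ on the $s$-line has at most simple poles at the points $z_j$ and $t_b$, $b\in B\setminus I$. It is regular everywhere else, including $\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{block}
The map $Q\mapsto\Psi_Q$ is an injection of $W$ into $\blocks$.
\end{theorem}

As explained in the introduction, Theorem~\ref{block} implies Theorem~\ref{main}. We deduce it from Theorem~\ref{poles} in the next section, and prove Theorem~\ref{poles} in Section~\ref{first}.

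\section{Proof of Theorem~\ref{block}}\label{second}

In the situation of Theorem~\ref{poles}, the pole at $s=t_b$ is simple, so it is absent when $\Res_{(I,b)}Q_v=0$. The residue at $z_j$ is given by \eqref{bracket}:
\begin{equation}\label{atz}
\Res_{s=z_j}\Res_IQ_v=Q_{f_I^{(j)}v}.
\end{equation}

\subsection{Part I: injectivity}
Suppose $Q\neq0$. Choose a weight vector $v$ with $0\neq Q_v\in\ms_B$ and $|B|$ as small as possible. If $B\neq\emptyset$, choose a longest sequence $I$ in $B$ with $\Res_IQ_v\neq0$; sequences of length one have this property. The form $(\Res_IQ_v)\,ds$ has no pole at any $t_b$, because $I$ is longest. It has no pole at any $z_j$, by \eqref{atz} and the minimality of $|B|$. It is therefore a nonzero holomorphic one-form on $\mathbb{P}^1$, which is impossible. So $B=\emptyset$ and $\Psi_Q(v)\neq0$.

\subsection{Part II: invariance}
If the weight of $v$ is a simple root $\alpha$, then $Q_v$ is a function of one variable $s$. The residue theorem for $Q_v\,ds$ gives $\sum_j\Psi_Q(f_\alpha^{(j)}v)=0$. Hence $\Psi_Q$ is a vector of weight zero killed by $\frn$ in the finite dimensional representation $V^*$. Such a vector is $\frg$-invariant.

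\subsection{Part III: the level condition}
Since the $f_\alpha$ generate $\frn$, we can take $f_\theta$ to be an iterated bracket of them. Call a sequence $I$ a \emph{$\theta$-sequence} if its colors are those of this bracket, in order, so that $f_I=f_\theta$.

Let $w$ be a weight vector with $Q_w\in\ms_B$, and let $I$ be a $\theta$-sequence in $B$. As $\theta+\beta(b)$ is never a root, Theorem~\ref{poles} shows that the only poles of $\Res_IQ_w$ in $s$ are simple poles at the $z_j$. By \eqref{atz} and the residue theorem,
$$Q_{Tw}=\sum_jz_j\Res_{s=z_j}\Res_IQ_w=-\Res_{s=\infty}\bigl(s\Res_IQ_w\bigr).$$
Multiplication by $s$ lowers the logarithmic degree at $\infty$ by one. So Lemma~\ref{monotone}(1) gives
\begin{equation}\label{drop}
d^{B\setminus I,\infty}(Q_{Tw})\geq d^{B,\infty}(Q_w)-1.
\end{equation}

By Proposition~\ref{model}, it remains to show that $\Psi_Q(T^{k+1}v)=0$, and we may assume that $v$ has weight $(k+1)\theta$. Then $Q_v\in\ms_B$, where $B$ is a disjoint union of $k+1$ $\theta$-sequences. Proposition~\ref{tensor} and Lemma~\ref{values}(3) give $d^{B,\infty}(Q_v)>k+1$. Applying \eqref{drop} once for each of the sequences, we get $d^{\emptyset,\infty}(Q_{T^{k+1}v})>0$. Hence $Q_{T^{k+1}v}=0$. \qed

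\section{The first step}\label{first}

The next proposition takes the place of the case by case analysis in \cite{BM}.

\begin{proposition}\label{key}
Let $F\in\ms_B$, and let $I=(a_1,\dots,a_m)$ be a sequence in $B$ with $\Res_IF\neq0$. Then
\begin{enumerate}
\item $\gamma_I$ is a root;
\item $\Res_IF$ has at most a simple pole along $s=t_b$ for each $b\in B\setminus I$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, (1) implies (2). Indeed, Lemma~\ref{monotone}(1), \eqref{bound} and Lemma~\ref{values}(2) give
\begin{equation}\label{simple}
d^{\{a_1\},x}(\Res_IF)\geq d^{I,x}(F)>-e_x(\gamma_I)/\kappa>-1
\end{equation}
for $x=t_b$. The left side is an integer, so it is at least $0$.

We prove (1) by induction on $m$, the case $m=1$ being trivial. Choose $c\in\CC$ such that $\Res_IF$ has neither a zero nor a pole along $s=c$, and put
$$\phi=\sum_{b\in B}\frac{1}{t_b-c}.$$
This function is symmetric, and it is regular at a general point of every partial diagonal. Hence $\phi F\in\ms_B$.

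For each proper initial segment $J$ of $I$ we have $\Res_JF\neq0$, so (2) holds for $J$ by induction. Thus every residue in the definition of $\Res_IF$ is taken at a pole that is at most simple. We may therefore pull $\phi$ through these residues:
$$\Res_I(\phi F)=\Bigl(\frac{m}{s-c}+\sum_{b\in B\setminus I}\frac{1}{t_b-c}\Bigr)\Res_IF.$$
Taking the residue at $s=c$ and applying \eqref{bracket} to $\phi F$, we obtain
$$f_I^{[c]}(\phi F)=m\,(\Res_IF)\big|_{s=c}\neq0.$$
So $f_I$ is a nonzero element of $\frn$ of weight $-\gamma_I$, and $\gamma_I$ is a root.
\end{proof}

\subsection{Proof of Theorem~\ref{poles}}
Proposition~\ref{key}, applied to $F=Q_v$, gives (1) and the assertion about the poles at the $t_b$. By Proposition~\ref{tensor}, the only other possible poles are at the $z_j$ and at $\infty$. There is none at $\infty$, because Lemma~\ref{monotone}(1), Proposition~\ref{tensor} and Lemma~\ref{values}(3) give
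$$d^{\{a_1\},\infty}(\Res_IQ_v)\geq d^{I,\infty}(Q_v)>0.$$

It remains to show that the pole at $z_j$ is at most simple, that is,
\begin{equation}\label{modes}
L^n_{I,z_j}Q_v=0\qquad\text{for all $I$ and all $n\geq1$}.
\end{equation}
Take first $v=|\vec\lambda\rangle$, so that $Q_v=Q$. By Proposition~\ref{key}, either $\Res_IQ=0$ or $\gamma_I$ is a root. In the second case \eqref{simple} holds with $F=Q$ and $x=z_j$, by Lemma~\ref{integrable}. This proves \eqref{modes} for $Q$. Next, Lemma~\ref{commutator} shows that if a function is killed by all the operators in \eqref{modes}, then so is its residue at $t_b=z_i$, for any $b$ and $i$. Every $Q_v$ is a linear combination of iterated residues of $Q$ of this kind, so \eqref{modes} holds in general. \qed

\medskip
This completes the proof of Theorem~\ref{main}.

\begin{remark}
Correlation functions are logarithmic forms \cite[\S5]{BM}. So the logarithmic property, from which the argument of \cite{BM} starts, follows from Theorem~\ref{main} for every simple $\frg$.
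\end{remark}

\end{document}
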